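\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\FS}{FS}
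\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Hindman spaces without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Filip\'{o}w, Kowitz, Kwela and Tryba proved under the continuum hypothesis that, whenever an ideal $\I$ is not Kat\v{e}tov below the Hindman ideal, there is a separable $T_1$ Hindman space with unique limits which is not an $\I$-space. We examine the role of the continuum hypothesis in this theorem.
\begin{enumerate}
\item If uniqueness of limits is not required, the theorem holds in ZFC.
\item The full theorem follows from $\fp=\fb=\fs$. For analytic and coanalytic ideals the space can then be compact Hausdorff.
\item The full theorem is independent of ZFC. Consistently, every Hindman space with unique limits is an $\I$-space for every $F_\sigma$ ideal $\I$.
\end{enumerate}
In particular, it is consistent that every Hausdorff Hindman space is van der Waerden, and the existence of a Hausdorff Hindman space which is not an $\I_{1/n}$-space is undecidable in ZFC.
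\end{abstract}

\maketitle

This paper concerns the set-theoretic assumptions needed to separate two strong forms of sequential compactness. One comes from Hindman's finite sums theorem and the other from ideals on the set $\omega$ of natural numbers. As usual, $n=\{0,\dots,n-1\}$, and ``almost all'' means ``all but finitely many''.

An \emph{ideal} is a proper subfamily of $\cP(\omega)$ which contains the finite sets and is closed under subsets and finite unions. Topological properties of ideals refer to the Cantor topology on $\cP(\omega)$. We write $\I\leq_K\J$ (the \emph{Kat\v{e}tov order}) if some $f:\omega\to\omega$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$.

A topological space is an \emph{$\I$-space} \cite{Fla} if each sequence $\langle x_n\rangle_{n\in\omega}$ in it has a convergent subsequence $\langle x_n\rangle_{n\in A}$ with $A\notin\I$. The two main examples come from $F_\sigma$ ideals: the ideal $\I_{1/n}$ of sets $A$ with $\sum_{n\in A}1/(n+1)<\infty$, and the ideal $\cW$ of sets without arbitrarily long arithmetic progressions. The $\cW$-spaces are Kojman's \emph{van der Waerden spaces} \cite{KojW}.

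Let $\FS(D)$ be the set of sums of nonempty finite subsets of $D$. A set containing $\FS(D)$ for an infinite $D$ is an \emph{IP-set}. By Hindman's theorem \cite{Hin} the remaining sets form an ideal $\cH$, which is coanalytic. We say that $\langle x_n\rangle_{n\in\FS(D)}$ \emph{IP-converges} to $x$ \cite{FW} if each neighborhood of $x$ contains $\{x_n:n\in\FS(D\setminus m)\}$ for some $m$. A space is \emph{Hindman} \cite{KojH} if each sequence in it IP-converges on $\FS(D)$ for some infinite $D$.

No separation axiom is part of these definitions. A space has \emph{unique limits} if no sequence in it converges to two points. This is equivalent to uniqueness of IP-limits \cite[Proposition~2.1]{FKKT}, and it holds in all Hausdorff spaces.

\smallskip

Under the continuum hypothesis (CH), Kojman and Shelah \cite{KS} found a van der Waerden space which is not Hindman. In the opposite direction, Jones \cite{Jon} asked for a Hindman space which is not van der Waerden, and Fla\v{s}kov\'{a} asked for one which is not an $\I_{1/n}$-space (see \cite{FKKT}). The main theorem of Filip\'{o}w, Kowitz, Kwela and Tryba \cite[Theorem~2.5]{FKKT} says that CH implies the following statement.
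\begin{itemize}
\item[$(\star)$] For every ideal $\I\not\leq_K\cH$ there is a separable $T_1$ Hindman space with unique limits which is not an $\I$-space.
\end{itemize}
They also proved that $\I_{1/n}\not\leq_K\cH$ \cite[Theorem~3.2]{FKKT}. Hausdorff examples, including one for $\I_{1/n}$, were later obtained by Filip\'{o}w, Kowitz and Kwela \cite{FKK}, again from assumptions beyond ZFC.

\smallskip

In Section~\ref{sec:zfc} we prove $(\star)$ in ZFC with the words ``with unique limits'' removed. In Section~\ref{sec:unique} we derive the full statement from $\fp=\fb=\fs$. This equality follows from Martin's axiom, from $\mathfrak d=\aleph_1$, and from the existence of a nonmeager set of size $\aleph_1$. We refer to \cite{Bla} for these cardinals.

\smallskip

Our main result is that $(\star)$ is not a theorem of ZFC, and that it can fail for all $F_\sigma$ ideals at once. Section~\ref{sec:forcing} develops a forcing, and in Section~\ref{sec:model} we iterate it to get a model in which every Hindman space with unique limits is an $\I$-space for every $F_\sigma$ ideal $\I$. So neither the question of Jones nor that of Fla\v{s}kov\'{a} can be answered by a Hausdorff example in ZFC. The model satisfies $\fp=\fb$, so $\fs$ cannot be dropped from the hypothesis of Section~\ref{sec:unique}.


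\section{Hindman spaces in ZFC}
\label{sec:zfc}

For $n\geq1$, let $\lambda(n)$ and $\mu(n)$ be the lowest and the highest position of the digit $1$ in the binary expansion of $n$. A \emph{block sequence} is an infinite set $\{d_0<d_1<\dots\}$ of positive integers with $\mu(d_n)<\lambda(d_{n+1})$ for all $n$. An infinite set contains $2^m$ elements congruent modulo $2^m$, for any $m$. Hence it has successive finite subsets whose sums form a block sequence. In particular, every IP-set contains $\FS(D)$ for a block sequence $D$.

\begin{lemma}\label{lem:basic}
Let $H$ be an IP-set.
\begin{enumerate}
\item If $A_n\in\cH$ for $n\in\omega$, then there is an infinite $D$ such that $\FS(D)\subseteq H$ and each $A_n$ is disjoint from some $\FS(D\setminus k)$.
\item If $\I\not\leq_K\cH$ and $f:H\to\omega$, then there is a block sequence $E$ with $\FS(E)\subseteq H$ and $f[\FS(E)]\in\I$. In particular, every infinite set has an infinite subset in $\I$.
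\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is \cite[Lemma~2.4]{FKKT}. For (2), take a block sequence $\{d_0<d_1<\dots\}$ whose finite sums lie in $H$. Put $\pi(\sum_{i\in F}2^i)=\sum_{i\in F}d_i$ for nonempty finite $F$, and $\pi(0)=d_0$. Since $f\circ\pi$ does not witness $\I\leq_K\cH$, it maps $\FS(E')$ into a member of $\I$ for some block sequence $E'$. Let $E=\pi[E']$. For the last assertion, take an injective $f$.
\end{proof}

\begin{theorem}\label{thm:zfc}
If $\I\not\leq_K\cH$, then there is a separable $T_1$ Hindman space which is not an $\I$-space.
\end{theorem}

\begin{proof}
Let $X_0=\omega$ and $X_1=\{(1,A):A\in\I\text{ is infinite}\}$. For $1<\alpha<\omega_1$, let $X_\alpha$ consist of all pairs $(\alpha,A)$ where $A$ is a countably infinite subset of $\bigcup_{0<\beta<\alpha}X_\beta$. Put $X=\bigcup_{\alpha<\omega_1}X_\alpha$. Declare $U\subseteq X$ open if $A\setminus U$ is finite for all $(\alpha,A)\in U$. Cofinite sets are open, so $X$ is $T_1$. The first level met by a nonempty open set must be $X_0$, so $X$ is separable.

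To see that $X$ is Hindman, let $g:\omega\to X$. We may assume that all fibers of $g$ are in $\cH$. By Hindman's theorem and Lemma~\ref{lem:basic}(2), there is an IP-set $H$ such that $A=g[H]$ is either disjoint from $\omega$ or a member of $\I$. The set $A$ is infinite, so $(\alpha,A)\in X$ for some $\alpha$. Lemma~\ref{lem:basic}(1), applied to the fibers of $g$, gives $D$ such that $g\restriction\FS(D)$ IP-converges to $(\alpha,A)$.

Finally, let $B\notin\I$ and $x\in X$. Take a countable $Y\ni x$ such that $A\subseteq Y$ whenever $(\alpha,A)\in Y$. Since $B\notin\I$, there is an infinite $B'\subseteq B\setminus\{x\}$ with $B'\cap A$ finite for all $(1,A)\in Y$. Then $Y\setminus B'$ is an open neighborhood of $x$. Thus $\langle n\rangle_{n\in B}$ does not converge to $x$, and $X$ is not an $\I$-space.
\end{proof}

If $\I$ is $F_\sigma$ and $\I\leq_K\cH$, then every Hindman space is an $\I$-space \cite[Proposition~2.6]{FKKT}. So the characterization in \cite[Corollary~2.8]{FKKT} needs neither CH nor a consistency statement.

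\begin{corollary}
For an $F_\sigma$ ideal $\I$, every Hindman space is an $\I$-space if and only if $\I\leq_K\cH$.
\end{corollary}


\section{Hindman spaces with unique limits}
\label{sec:unique}

In this section we use the tree method of Shelah \cite{She}, as developed in \cite{RS,MRS}, together with idempotent ultrafilters.

For a block sequence $D$, let $\cF_D$ be the filter generated by the sets $\FS(D\setminus n)$. If $E$ is a block sequence with $\FS(E)\subseteq\FS(D)$, then $\cF_D\subseteq\cF_E$. By an \emph{idempotent} we mean a free ultrafilter $p$ with $p+p=p$. We use the following standard facts \cite[Chapters~2 and~5]{HS}. Members of an idempotent are IP-sets. The ultrafilters extending $\cF_D$ form a compact semigroup, so any increasing sequence of filters $\cF_{D_n}$ is contained in an idempotent. The next lemma is also well known.

\begin{lemma}\label{lem:bell}
If $p$ is an idempotent, $\cG\subseteq p$ and $|\cG|<\fp$, then $\cG\subseteq\cF_D$ for some block sequence $D$.
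\end{lemma}

\begin{proof}
Consider pairs $(F,A)$, where $F$ is a finite initial part of a block sequence and $A\in p$. Let $(F',A')\leq(F,A)$ if $F'$ end-extends $F$, $A'\subseteq A$, and $\{x\}\cup(x+A')\subseteq A$ for all $x\in\FS(F'\setminus F)$. This is a $\sigma$-centered poset. Given $(F,A)$, there is $x\in A$ with $A-x\in p$ and $\lambda(x)$ as large as we wish, and then $(F\cup\{x\},A\cap(A-x))\leq(F,A)$. By Bell's theorem \cite{Bel}, some filter meets all the dense sets $\{(F,A):|F|\geq n\}$ and $\{(F,A):A\subseteq G\}$, for $n\in\omega$ and $G\in\cG$. Let $D$ be the union of its first coordinates.
\end{proof}

For the rest of the section assume that $\kappa=\fp=\fb=\fs$. By a theorem of Kamburelis and W\c{e}glorz \cite{KW}, there is a family $\{S_\xi:\xi<\kappa\}$ which is \emph{block-splitting}: for every partition of $\omega$ into finite intervals, some $S_\xi$ contains infinitely many of the intervals and misses infinitely many. Put $S^0_\xi=S_\xi$ and $S^1_\xi=\omega\setminus S_\xi$. For $\tau\in2^{<\kappa}$ put $\cS_\tau=\{S_\xi^{\tau(\xi)}:\xi\in\dom\tau\}$.

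For an ideal with the Baire property there is a partition of $\omega$ into finite intervals such that no member of the ideal contains infinitely many of them \cite{Tal}. A single partition works for fewer than $\fb$ such ideals \cite[Section~2]{Bla}. Hence:
\begin{itemize}
\item[(S)] If an ideal $\J$ is a union of fewer than $\kappa$ ideals with the Baire property, then $S^0_\xi,S^1_\xi\notin\J$ for some $\xi$.
\end{itemize}

Call $f:H\to\omega$ \emph{nontrivial} if $H$ is an IP-set and all fibers of $f$ are in $\cH$. For a filter $\cF\ni H$ write $f(\cF)=\{A:f^{-1}[A]\in\cF\}$.

\begin{lemma}\label{lem:fresh}
Let $T\subseteq2^{<\kappa}$ and $|T|<\fc$. Call $\tau\in 2^{<\kappa}$ \emph{fresh} if $\tau\not\subseteq\tau'$ for all $\tau'\in T$.
\begin{enumerate}
\item If $f:H\to\omega$ is nontrivial, then there are a fresh $\tau$ and an idempotent $p\ni H$ with $\cS_\tau\subseteq f(p)$.
\item If $\I$ is an analytic or coanalytic ideal and $B\notin\I$, then there are a fresh $\tau$ and an ultrafilter $q\supseteq\cS_\tau\cup\{B\}$ disjoint from $\I$.
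\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find $\fc$ pairwise incompatible $\tau$ with the remaining properties, since one of them is then fresh.

(1) Call $(\tau,D)$ admissible if $D$ is a block sequence, $\FS(D)\subseteq H$ and $\cS_\tau\subseteq f(\cF_D)$. Given such a pair, apply (S) to the coanalytic ideal $\{A:\FS(D)\cap f^{-1}[A]\in\cH\}$. We get $\xi$ and block sequences $D^0,D^1$ with $\FS(D^i)\subseteq\FS(D)\cap f^{-1}[S^i_\xi]$. Take idempotents $p^i\supseteq\cF_{D^i}$, and define $\tau^i\in2^{\xi+1}$ by $\cS_{\tau^i}\subseteq f(p^i)$. Both $f(p^i)$ contain $\cS_\tau$, so $\tau^0,\tau^1$ are incompatible extensions of $\tau$. Lemma~\ref{lem:bell} gives admissible pairs $(\tau^i,E^i)$ with $\cF_D\subseteq\cF_{E^i}$.

Iterating, we obtain a binary tree of admissible pairs. Along each branch the union of the nodes lies in $2^{<\kappa}$, because $\kappa$ is regular and uncountable, and the filters are contained in an idempotent.

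(2) Suppose that $\cS_\tau\cup\{B\}$ extends to an ultrafilter disjoint from $\I$. Apply (S) to the union of the ideals $\{A:A\cap Y\in\I\}$, where $Y$ runs over the finite intersections of members of $\cS_\tau\cup\{B\}$. This gives two such ultrafilters which disagree on some $S_\xi$. So $\tau$ has two incompatible extensions with the same property. The property passes to unions of chains, and we finish as in (1).
\end{proof}

\begin{theorem}\label{thm:unique}
Assume $\fp=\fb=\fs$. If $\I\not\leq_K\cH$, then there is a separable $T_1$ Hindman space with unique limits which is not an $\I$-space. If $\I$ is moreover analytic or coanalytic, then the space can be taken compact Hausdorff.
\end{theorem}

\begin{proof}
Two filters are \emph{incompatible} if they have disjoint members. We construct a family $\fZ$ of pairwise incompatible, countably generated free filters, each containing a member of $\I$, such that:
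\begin{itemize}
\item[(Z1)] for each nontrivial $f:H\to\omega$ there is a block sequence $D$ such that $\FS(D)\subseteq H$ and $f(\cF_D)$ extends a member of $\fZ$;
\item[(Z2)] if $\I$ is analytic or coanalytic, then each $B\notin\I$ has an infinite subset $A_B\in\I$ such that $\{Y:A_B\setminus Y\text{ is finite}\}\in\fZ$.
\end{itemize}
We treat these requirements in $\fc$ steps. Each filter added to $\fZ$ receives its own node $\tau\in2^{<\kappa}$ and contains $\cS_\tau$.

At a given step, apply Lemma~\ref{lem:fresh} to the set of nodes used so far. We get a fresh $\tau$ and a free ultrafilter $q\supseteq\cS_\tau$, where $q=f(p)$ in the case of (Z1). If $q$ extends an earlier filter, then $q$ meets $\I$, so we are treating (Z1). The requirement then already holds by Lemma~\ref{lem:bell}, and we add nothing.

Otherwise every earlier filter has a member whose complement is in $q$. Fewer than $\kappa$ earlier nodes are initial segments of $\tau$, and all others are incompatible with $\tau$. So there is $\cG\subseteq q$ of size less than $\kappa$, containing $\cS_\tau$ and the cofinite sets, such that every filter extending $\cG$ is incompatible with all earlier filters. For (Z1), Lemmas~\ref{lem:bell} and~\ref{lem:basic}(2) give a block sequence $D$ with $\FS(D)\subseteq H$, $\cG\subseteq f(\cF_D)$ and $f[\FS(D)]\in\I$, and we add $f(\cF_D)$. For (Z2), take an infinite $A_B\subseteq B$ almost contained in every member of $\cG$, shrink it to an infinite member of $\I$, and add the corresponding filter. The new filter receives the node $\tau$. This completes the construction.

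Let $X=\omega\cup\fZ\cup\{\infty\}$. Declare $U$ open if $U\cap\omega\in\cF$ for all $\cF\in U\cap\fZ$, and $\fZ\setminus U$ is finite in case $\infty\in U$. This space is $T_1$ and separable.

Let $g:\omega\to X$ have all fibers in $\cH$. If $g^{-1}[\omega]$ is an IP-set, then $g$ has an IP-convergent subsequence by (Z1). Otherwise $g^{-1}[\fZ]$ is an IP-set, and Lemma~\ref{lem:basic}(1) gives a subsequence IP-convergent to $\infty$. So $X$ is Hindman.

Given an infinite $B\subseteq\omega$, apply (Z1) to a bijection $f:\omega\to B$. The set $B'=f[D]$ is almost contained in every member of some $\cF\in\fZ$. By incompatibility, $B'\cup\{\cF\}$ is closed. As the points of $\omega$ are isolated, $\cF$ is the only possible limit of $\langle n\rangle_{n\in B}$. If $B\notin\I$, it is not a limit, because $\cF$ meets $\I$. Hence $X$ is not an $\I$-space. Moreover, every sequence has a subsequence which is constant, or one-to-one in $\omega$, or one-to-one in $\fZ$. In each case there is at most one limit, so $X$ has unique limits.

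Suppose now that $\I$ is analytic or coanalytic. The sets $A_B$ form an infinite almost disjoint family $\cA$. Let $\Psi(\cA)=\omega\cup\cA$, where points of $\omega$ are isolated and the sets $\{A\}\cup(A\setminus n)$ are basic neighborhoods of $A\in\cA$. Its one-point compactification $\Phi(\cA)$ is separable, compact and Hausdorff. Every $\cF\in\fZ$ converges in $\Phi(\cA)$: the filter of $A_B$ converges to $A_B$, and all other filters converge to $\infty$ by incompatibility. So $\Phi(\cA)$ is Hindman by the same argument as for $X$. If $B\notin\I$, then the only possible limit of $\langle n\rangle_{n\in B}$ is $A_B$, and it is not a limit because $B\setminus A_B$ is infinite.
\end{proof}


\section{A forcing which preserves traps}
\label{sec:forcing}

We will destroy each potential example by forcing. To keep it destroyed, we must preserve a strong form of unboundedness, which we call a trap. Our forcing is built from an increasing chain of $F_\sigma$ ideals. The use of such chains to avoid dominating reals goes back to Canjar \cite{Can} and Laflamme \cite{Laf}, and Brendle \cite{Bre} used them in finite support iterations.

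\subsection*{Norms and traps}
A \emph{norm} is a monotone, subadditive function $\varphi:\cP(\omega)\to\omega\cup\{\infty\}$ which vanishes exactly at $\emptyset$, is finite on finite sets, and satisfies $\varphi(\omega)=\infty$ and $\varphi(A)=\sup_n\varphi(A\cap n)$. Then $\Fin(\varphi)=\{A:\varphi(A)<\infty\}$ is an $F_\sigma$ ideal. In forcing extensions, $F_\sigma$ ideals are reinterpreted by means of their norms.

\begin{lemma}[Essentially \cite{Maz}]\label{lem:norm}
Given an $F_\sigma$ ideal $\K$ and compact sets $\cL_1,\cL_2,\ldots\subseteq\K$, there is a norm $\varphi$ with $\Fin(\varphi)=\K$ which is bounded on each $\cL_l$.
\end{lemma}

\begin{proof}
Enlarge the $\cL_l$ to compact families which are closed under subsets and have union $\K$. Let $\varphi(A)$ be the least sum $l_1+\dots+l_r$ such that $A=A_1\cup\dots\cup A_r$ with $A_i\in\cL_{l_i}$, or $\infty$ if there is none. The sets $\{A:\varphi(A)\leq m\}$ are compact, so $\varphi$ is a norm.
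\end{proof}

We will often use that the closure of an $F_\sigma$ family under subsets and finite unions is $F_\sigma$.

A \emph{guess} $\gamma$ consists of natural numbers $a_0<b_0\leq a_1<b_1\leq\cdots$ and an $F_\sigma$ ideal $\J$. It \emph{catches} a function $e:\omega\to\omega$ if
\[
\{j:e(a_j)<b_j\}\notin\J.
\]
For $T\subseteq\omega_1$, a sequence of guesses $\langle\gamma_\xi:\xi\in T\rangle$ is a \emph{trap} if, for each $e$, the set of $\xi\in T$ such that $\gamma_\xi$ does not catch $e$ is nonstationary.

A \emph{test} is a pair $(\varphi,d)$, where $\varphi$ is a norm and $d:\omega\to\omega\setminus\{0\}$ is strictly increasing. For a guess $\gamma$ as above, let $\cN(\gamma,\varphi,d)$ be the family of all $N\subseteq\omega$ such that
\[
\bigl\{j:\exists c\ \bigl(\varphi(N\cap[a_j,c))>d(a_j)\text{ and }d(c)<b_j\bigr)\bigr\}\in\J.
\]
This family is $F_\sigma$, is closed under subsets, and contains $\Fin(\varphi)$.

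\subsection*{Boxes and patterns}
Fix nonempty finite sets $\Sigma_i$, $i\in\omega$. A \emph{box} is a sequence $C=\langle C_i\rangle$ of nonempty sets $C_i\subseteq\Sigma_i$. Write $C'\leq C$ if $C'_i\subseteq C_i$ for almost all $i$. A subset of $\prod_i\Sigma_i$ is \emph{invariant} if it is closed under changing finitely many coordinates. A nonempty family $\fB$ of boxes is \emph{suitable} if:
\begin{itemize}
\item[(B1)] every decreasing $\omega$-sequence in $\fB$ has a lower bound in $\fB$;
\item[(B2)] for every $C\in\fB$ and every invariant $F_\sigma$ set $Z$, there is $C'\leq C$ in $\fB$ such that $\prod_iC'_i$ is contained in $Z$ or disjoint from $Z$.
\end{itemize}
Fix such a family. A \emph{state} is a pair $(C,\K)$ with $C\in\fB$ and $\K$ an $F_\sigma$ ideal. A state $(C',\K')$ \emph{extends} it if $C'\leq C$ and $\K'\supseteq\K$.

A \emph{selector} is a function $s$ with $\dom s\subseteq\omega$ and $s(i)\in\Sigma_i$. It goes \emph{through} $C$ if $s(i)\in C_i$ for all $i\in\dom s$. A \emph{pattern} is a family $P$ of finite selectors closed under subsets; it may be empty. Let $[P]$ be the compact set of selectors all of whose finite subsets are in $P$. We say that a state $(C,\K)$
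\begin{itemize}
\item \emph{rejects} $P$ if every selector in $[P]$ through $C$ has its domain in $\K$;
\item \emph{accepts} $P$ if, for every $w\in\prod_iC_i$, the set $\omega$ is the union of a member of $\K$ and finitely many sets $N$ with $w\restriction N\in[P]$.
\end{itemize}
No state does both, and both properties pass to extensions. If a state accepts $P$ and $P'$, then it accepts $P\cap P'$, as one sees by taking a common refinement of two covers.

\begin{lemma}\label{lem:decide}
For every pattern $P$, every state has an extension which accepts or rejects $P$.
\end{lemma}

\begin{proof}
Given $(C,\K)$, let $Z$ be the set of $w\in\prod_i\Sigma_i$ which admit a cover as in the definition of acceptance. This set is invariant. It is $F_\sigma$, being the projection of a $\sigma$-compact set. Take $C'$ as in (B2). If $\prod_iC'_i\subseteq Z$, then $(C',\K)$ accepts $P$.

Otherwise, let $\K'$ be generated by $\K$ and the compact family of domains of selectors in $[P]$ through $C'$. Suppose that $\omega\in\K'$. Then finitely many such domains cover $\omega$ up to a member of $\K$. Shrink them to be disjoint, take the union of the corresponding selectors, and extend it to some $w\in\prod_iC'_i$. Then $w\in Z$, a contradiction. So $(C',\K')$ is a state, and it rejects $P$.
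\end{proof}

\subsection*{The forcing}
Let $C\in\fB$ and let $(\varphi,d)$ be a test. A \emph{move} for $(C,\varphi,d)$ consists of a box $C'\leq C$ in $\fB$, a guess $\gamma=(\langle a_j,b_j\rangle,\J)$, and nonempty sets $G_j\subseteq[a_j,b_j)$ such that
\[
d(\max G_j+1)<b_j\ \text{ for all }j,\qquad\varphi(G_j)/d(a_j)\to\infty.
\]
A \emph{strategy} on $S\subseteq\omega_1$ is a rule which, at each $\xi\in S$, answers any triple $(C,\varphi,d)$ with a move for it. The answer may depend on what happened at the earlier elements of $S$.

\begin{proposition}\label{prop:forcing}
Assume CH. Let $\fB$ be a suitable family of boxes, $\I$ an $F_\sigma$ ideal, $S,T\subseteq\omega_1$ disjoint sets, and $\langle\gamma_\xi:\xi\in T\rangle$ a trap. For every strategy on $S$ there are moves $(C^\xi,\gamma_\xi,\langle G^\xi_j\rangle)$, $\xi\in S$, played according to it, and a $\sigma$-centered poset $\bQ$ of size at most $\aleph_1$ which forces the following.
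\begin{enumerate}
\item There is a selector $w$ with domain $N\notin\I$ such that, for each $\xi\in S$, almost all $i\in N$ satisfy $i\in\bigcup_jG^\xi_j$ and $w(i)\in C^\xi_i$.
\item The sequence $\langle\gamma_\xi:\xi\in S\cup T\rangle$ is a trap.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a chain of states.}
Enumerate all tests and all patterns in order type $\omega_1$. We define states $\sigma_\xi=(D^\xi,\K_\xi)$, $\xi<\omega_1$, each extending the previous ones. Start with $\K_0=\I$. At limit stages use (B1) and take the union of the ideals. Let $\Theta_\xi$ be the countable set of tests $(\varphi,d)$ with index less than $\xi$ and $\Fin(\varphi)\subseteq\K_\xi$. Call $\xi\in S\cup T$ \emph{good} if
\[
\cN(\gamma_\xi,\varphi,d)\subseteq\K_{\xi+1}\quad\text{for all }(\varphi,d)\in\Theta_\xi.
\]
To define $\sigma_{\xi+1}$, we first extend $\sigma_\xi$ as described below if $\xi\in S\cup T$. Then, for every $\xi$, we use Lemma~\ref{lem:decide} to accept or reject the $\xi$-th pattern.

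Suppose that $\xi\in S$. By Lemma~\ref{lem:norm} there is a norm $\varphi$ with $\Fin(\varphi)=\K_\xi$ which is bounded on $\{A:\varphi'(A)\leq m\}$ for all $(\varphi',d')\in\Theta_\xi$ and $m\in\omega$. Choose a test $(\varphi,d)$ such that, for each $(\varphi',d')\in\Theta_\xi$ and almost all $a$,
\[
d'(a)\leq d(a)\quad\text{and}\quad\forall A\ \bigl(\varphi'(A)\leq d'(a)\implies\varphi(A)\leq d(a)\bigr).
\]
Let $C^\xi$, $\gamma_\xi=(\langle a_j,b_j\rangle,\J)$ and $\langle G^\xi_j\rangle$ be the answer of the strategy to $(D^\xi,\varphi,d)$. Consider the $F_\sigma$ family of all $N$ such that
\[
\{j:\varphi(N\cap G^\xi_j)>d(a_j)\}\in\J.
\]
It contains $\K_\xi$ and the set $\omega\setminus\bigcup_jG^\xi_j$. Taking $c=\max G^\xi_j+1$, we see that it contains $\cN(\gamma_\xi,\varphi',d')$ for all $(\varphi',d')\in\Theta_\xi$. Finitely many of its members cannot cover $\omega$, because $\varphi(G^\xi_j)/d(a_j)\to\infty$. We pass to the ideal it generates and to the box $C^\xi$. Thus every $\xi\in S$ is good.

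Suppose that $\xi\in T$. If $\K_\xi$ and the families $\cN(\gamma_\xi,\varphi,d)$, for $(\varphi,d)\in\Theta_\xi$, generate a proper ideal, we pass to it, and $\xi$ is good. Otherwise we do nothing.

We claim that the set of $\xi\in T$ which are not good is nonstationary. Consider a finite sequence of tests $(\varphi_l,d_l)$, $l<r$, possibly with repetitions, such that all $\Fin(\varphi_l)$ are contained in one $\K_\eta$. By compactness, for each $a$ there is $h(a)$ such that, whenever $\omega=\bigcup_{l<r}N_l$, some $l$ satisfies
\[
\varphi_l\bigl(N_l\cap[a,h(a))\bigr)>d_l(a).
\]
Put $e(a)=\max_ld_l(h(a))$. If a guess $\gamma$ catches $e$, then $\omega$ is not a union of sets $N_l\in\cN(\gamma,\varphi_l,d_l)$, as $c=h(a_j)$ shows. By the trap property and a diagonal intersection, there is a club such that, for $\xi\in T$ in this club, $\gamma_\xi$ catches the function $e$ of every finite sequence from $\Theta_\xi$. On a club we also have $\K_\xi=\bigcup\{\Fin(\varphi):(\varphi,d)\in\Theta_\xi\}$. Every $\xi\in T$ in both clubs is good.

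\smallskip
\emph{Step 2: the poset.}
Call a pattern \emph{accepted} if some $\sigma_\xi$ accepts it. Any other pattern is rejected by all sufficiently late states. For finite selectors write $r<r'$ if each element of $\dom r$ is less than each element of $\dom r'$. Put
\[
P/r=\{r':r<r'\text{ and }r\cup r'\in P\}.
\]
We need the following fact.
\begin{itemize}
\item[$(\dagger)$] If $P$ is accepted and $\xi<\omega_1$, then there is $v\in[P]$ through $D^\xi$ such that $\dom v\notin\K_\xi$ and $P/r$ is accepted for every finite $r\subseteq v$.
\end{itemize}
Indeed, choose $\zeta\geq\xi$ such that $\sigma_\zeta$ accepts $P$ and accepts or rejects each of the countably many patterns $P/r$. By acceptance there is $v\in[P]$ through $D^\zeta$ with $\dom v\notin\K_\zeta$. After deleting a finite part, $v$ also goes through $D^\xi$. For finite $r\subseteq v$, the part of $v$ above $r$ shows that $\sigma_\zeta$ does not reject $P/r$. This proves $(\dagger)$.

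For a finite selector $s$, let $P_s$ be the accepted pattern of all finite selectors $r>s$. The conditions of $\bQ$ are the pairs $(s,P)$, where $s$ is a finite selector, called the \emph{stem}, and $P\subseteq P_s$ is accepted. The extensions of $(s,P)$ are the conditions $(s\cup r,P')$ with $r\in P$ and $P'\subseteq P/r$. Finitely many conditions with the same stem have a common extension, so $\bQ$ is $\sigma$-centered. By CH its size is at most $\aleph_1$.

Let $w$ be the union of the stems in the generic filter. A condition $(s,P)$ forces $w\setminus s\in[P]$. For $\xi\in S$, the finite selectors through $C^\xi$ with domain contained in $\bigcup_jG^\xi_j$ form a pattern accepted by $\sigma_{\xi+1}$. So we can intersect the second coordinate of any condition with it. Also, $(\dagger)$ with $\xi=0$ gives extensions $(s\cup r,P/r)$ in which $\dom r$ is arbitrarily large with respect to a fixed norm of $\I$. Item (1) follows by density.

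\smallskip
\emph{Step 3: proof of \textup{(2)}.}
Let $\dot e$ be a name for a function from $\omega$ to $\omega$. For $p=(s,P)$ and $a\in\omega$, let $X(p,a)$ be the set of $r\in P$ such that some extension of $p$ with stem $s\cup r$ decides $\dot e(a)$. Fix such an extension $p[a,r]$. Let $R(p,a)$ be the pattern of finite selectors with no subset in $X(p,a)$. It is not accepted, since otherwise $(s,P\cap R(p,a))$ would be a condition with no extension deciding $\dot e(a)$.

Let $\{p_m:m\in\omega\}$ be a set of conditions which contains all $(s,P_s)$ and is closed under the operations $p\mapsto p[a,r]$. Choose $\eta$ such that $\sigma_\eta$ rejects all $R(p_m,a)$. For each $m$ and $a$, the domains of the selectors in $[R(p_m,a)]$ through $D^\eta$ form a compact subset of $\K_\eta$. By Lemma~\ref{lem:norm}, some norm $\varphi$ with $\Fin(\varphi)=\K_\eta$ is bounded on each of these sets. Hence there is a test $(\varphi,d)$ such that:
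\begin{itemize}
\item[(i)] if $m\leq a$, then every selector $u$ through $D^\eta$ with $\varphi(\dom u)>d(a)$ contains a member of $X(p_m,a)$;
\item[(ii)] if $m,a\leq c$, $r\in X(p_m,a)$ and $\dom r\subseteq c$, then $p_m[a,r]$ equals $p_{m'}$ for some $m'\leq d(c)$, and it forces $\dot e(a)\leq d(c)$.
\end{itemize}
Here (ii) can be arranged because each $c$ involves only finitely many triples $(m,a,r)$.

We have $(\varphi,d)\in\Theta_\xi$ for all large $\xi$. Fix a good $\xi>\eta$ with this property. By Step 1, it suffices to show that $\bQ$ forces $\gamma_\xi=(\langle a_j,b_j\rangle,\Fin(\chi))$ to catch $\dot e$.

Let $(s,P)\in\bQ$ and $L\in\omega$. Apply $(\dagger)$ to $P$ and $\xi+1$, and delete a finite part of $v$ so that it goes through $D^\eta$. Since $\xi$ is good, $\dom v\notin\cN(\gamma_\xi,\varphi,d)$. Let $(s,P_s)=p_{m_0}$. We can therefore find $j_1<\dots<j_n$ and $c_1,\dots,c_n$ such that $a_{j_1}\geq m_0$, $\chi(\{j_1,\dots,j_n\})>L$, and
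\[
\varphi\bigl(\dom v\cap[a_{j_l},c_l)\bigr)>d(a_{j_l}),\qquad d(c_l)<b_{j_l}\qquad(1\leq l\leq n).
\]
Suppose that $m_{l-1}\leq a_{j_l}$ has been defined. By (i), $v\restriction[a_{j_l},c_l)$ contains some $r_l\in X(p_{m_{l-1}},a_{j_l})$. By (ii), $p_{m_{l-1}}[a_{j_l},r_l]=p_{m_l}$ for some $m_l<b_{j_l}$, and this condition forces $\dot e(a_{j_l})<b_{j_l}$. Since $b_{j_l}\leq a_{j_{l+1}}$ for $l<n$, the recursion continues.

The last condition $p_{m_n}$ forces $\chi(\{j:\dot e(a_j)<b_j\})>L$. Its stem is $s\cup r$, where $r=r_1\cup\dots\cup r_n\subseteq v$. By $(\dagger)$, the pair $(s\cup r,P/r)$ is a condition. It extends $(s,P)$ and has the same stem as $p_{m_n}$, so $(s,P)$ and $p_{m_n}$ are compatible. As $(s,P)$ and $L$ were arbitrary, the proof is complete.
\end{proof}


\section{A model in which Hindman spaces with unique limits are van der Waerden}
\label{sec:model}

We use only one consequence of the Hindman property. Call a space \emph{bipartite Ramsey} if for every family $\langle y_{k,i}:k<i<\omega\rangle$ of its points there are infinite sets $H_0,H_1$ and a point $x$ with the following property: each neighborhood of $x$ contains $y_{k,i}$ whenever $k\in H_0$, $i\in H_1$, $k<i$ and $k$ is large enough. Taking $y_{k,i}$ independent of $i$ shows that such spaces are sequentially compact. Requiring $H_0=H_1$ gives the \emph{Ramsey spaces} of Kubi\'{s} and Szeptycki \cite{KSz}.

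\begin{lemma}\label{lem:bipartite}
Every Hindman space is bipartite Ramsey.
\end{lemma}

\begin{proof}
Let $z_n=y_{\lambda(n),\mu(n)}$ whenever this is defined, and let $z_n$ be arbitrary otherwise. Suppose that $\langle z_n\rangle_{n\in\FS(D)}$ IP-converges to $x$. Take successive finite subsets of $D$ whose sums $e_0,e_1,\dots$ form a block sequence. Put $H_0=\{\lambda(e_{2n}):n\in\omega\}$ and $H_1=\{\mu(e_{2m+1}):m\in\omega\}$. If $k=\lambda(e_{2n})$ is less than $i=\mu(e_{2m+1})$, then $n\leq m$ and $y_{k,i}=z_{e_{2n}+e_{2m+1}}$. So $H_0$, $H_1$ and $x$ are as required.
\end{proof}

\subsection*{Frames}
A \emph{frame} consists of a norm $\psi$, pairwise disjoint nonempty finite sets $F_n\subseteq\omega$, and integers $m_n\geq2^{|F_0\times\dots\times F_{n-1}|}$ such that the widths of the sets $F_n$ tend to infinity. Here the \emph{width} of a nonempty $F\subseteq F_n$ is $\log\psi(F)/\log m_n$, and the empty product has one element. The next lemma is an elementary case, for norms, of the partition theorems for products of finite sets in \cite{DLT}.

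\begin{lemma}\label{lem:product}
Fix a frame, nonempty sets $C_n\subseteq F_n$, an invariant $F_\sigma$ set $Z\subseteq\prod_nF_n$, and a nondecreasing unbounded $h:\omega\to\omega$. We can shrink each $C_n$, decreasing its width by at most $h(n)$, so that $\prod_nC_n$ is contained in $Z$ or disjoint from $Z$.
\end{lemma}

\begin{proof}
Consider first a $2$-coloring of $C_0\times\dots\times C_n$. Each point of $C_n$ induces one of at most $m_n$ colorings of the product of the previous factors. By subadditivity we can shrink $C_n$, losing at most $1$ in width, so that the color does not depend on the last coordinate. Continuing downwards, we make the coloring constant at the cost of at most $1$ in each coordinate.

Now let $Z'$ be a closed set. For each $n$, apply this to the original product $C_0\times\dots\times C_n$, colored according to whether a sequence extends to a member of $Z'$. If the constant answer is negative for some $n$, we get an infinite product disjoint from $Z'$. Otherwise, compactness gives an infinite product contained in $Z'$. In both cases each width decreases by at most $1$.

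Finally, write $Z=\bigcup_{l\geq1}Z_l$ with $Z_l$ closed. By invariance, we may enlarge $Z_l$ so that it does not depend on the finitely many coordinates $n$ with $h(n)<l$. Treat $Z_1,Z_2,\dots$ in turn, changing at step $l$ only the coordinates with $h(n)\geq l$. Coordinate $n$ changes at most $h(n)$ times. The resulting product is contained in some $Z_l$ or disjoint from all of them.
\end{proof}

Given a frame, fix a bijection between $\omega$ and $\{(k,i):k<i<\omega\}$ and use it to write the sets $F_n$ as $F_{k,i}$. Put $\Sigma_i=\prod_{k<i}F_{k,i}$. A box is \emph{wide} if it has the form $C_i=\prod_{k<i}C_{k,i}$ and, for each $k$, the width of $C_{k,i}$ tends to infinity with $i$. For instance, $\langle\Sigma_i\rangle$ is wide.

\begin{lemma}\label{lem:wide}
The wide boxes form a suitable family.
\end{lemma}

\begin{proof}
Let $C^0\geq C^1\geq\cdots$ be wide. Choose $0=i_0<i_1<\cdots$ such that, for $i\geq i_l$, we have $C^l_i\subseteq\dots\subseteq C^0_i$ and the sets $C^l_{k,i}$ with $k<l$ have width at least $l$. The box equal to $C^l$ on $[i_l,i_{l+1})$ is a wide lower bound. This proves (B1).

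For (B2), let $C$ be wide. For each $l$, only finitely many $C_{k,i}$ with $k<l$ have width less than $2l$. So there is a nondecreasing unbounded $h$ such that, for each $k$ and almost all $i$, the value of $h$ at the coordinate $(k,i)$ is at most half the width of $C_{k,i}$. Apply Lemma~\ref{lem:product} with this $h$.
\end{proof}

\subsection*{Two strategies}
Let $\cC$ be a family of infinite subsets of $\omega$. In the application, $\cC$ will consist of the index sets of convergent subsequences of a fixed sequence.

A \emph{task} for a frame consists of nonempty sets $F'_n\subseteq F_n$ whose widths tend to infinity, and an $F_\sigma$ ideal $\J$. A \emph{solution} of the task is a pair $A,B\in\cC$ such that $A\cup B\notin\cC$ and
\[
\{n:A\cap F'_n\neq\emptyset\}\notin\J,\qquad\{n:B\cap F'_n\neq\emptyset\}\notin\J.
\]
A frame is \emph{rich} if each of its tasks has a solution. To $\cC$ and a stationary set $S\subseteq\omega_1$ we now associate a suitable family of boxes and a strategy on $S$.

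\smallskip
\emph{Case 1: no frame is rich.}
Let all $\Sigma_i$ be singletons, so that there is only one box. Given a test $(\varphi,d)$, choose recursively numbers $a_j<c_j<b_j=d(c_j)+1\leq a_{j+1}$ and $m_j\geq d(a_j)$ so that $\varphi$, the sets $[a_j,c_j)$ and the numbers $m_j$ form a frame. This is possible because $c_j$ can be chosen after $m_j$. Take a task $(\langle G_j\rangle,\J)$ for this frame which has no solution. The widths of the $G_j$ tend to infinity, so $\varphi(G_j)/d(a_j)\to\infty$. The strategy plays the guess $(\langle a_j,b_j\rangle,\J)$ and the sets $G_j$.

\smallskip
\emph{Case 2: there is a rich frame.}
Fix one and use its wide boxes. Split $S$ into disjoint stationary sets $S^\eta$, $\eta\in S$. At $\xi\in S$ the strategy chooses a set $A_\xi\in\cC$ together with its move.

Given $(C,\varphi,d)$, choose $a_j<c_j<b_j=d(c_j)+1\leq a_{j+1}$ so that, for $j\geq1$,
\begin{itemize}
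\item $C_{k,i}$ has width at least $j$ whenever $k<b_{j-1}$ and $i\geq a_j$;
\item $\varphi([a_j,c_j))\geq j^{2a_j+1}d(a_j)$.
\end{itemize}
Call the intervals $[2^l,2^{l+1})$ \emph{groups}. Let $E$ be the union of the rectangles $[a_j,c_j)\times[a_{j'},c_{j'})$ over all $j<j'$ lying in the same group. For $t\geq2$, a \emph{$t$-clique} in a set $Y$ of pairs consists of a $t$-element subset $J$ of a group and sets $G_j\subseteq[a_j,c_j)$, $j\in J$, such that
\[
\varphi(G_j)\geq t\,d(a_j)\ \text{ for }j\in J,\qquad G_j\times G_{j'}\subseteq Y\ \text{ for }j<j'\text{ in }J.
\]

We claim that every coloring of the pairs with $r$ colors has a monochromatic $t$-clique. Take a large group, with all elements at least $\max(r,t)$. Going downwards through the group, choose $G_j\subseteq[a_j,c_j)$ on which the following data about a point $i$ are constant:
\begin{itemize}
\item the colors of $(k,i)$ for $k<a_j$;
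\item the colors of the sets $\{i\}\times G_{j'}$ for the larger $j'$ in the group. These sets are monochromatic by the previous steps.
\end{itemize}
There are fewer than $j\leq a_j$ such $j'$, so the data take at most $r^{2a_j}$ values. Hence we can keep $\varphi(G_j)\geq j\,d(a_j)\geq t\,d(a_j)$. Now every rectangle $G_j\times G_{j'}$ with $j<j'$ is monochromatic, and the finite Ramsey theorem proves the claim.

For each $t$, the sets without $t$-cliques form a compact family. By the claim, these families together generate an $F_\sigma$ ideal on the set of pairs. Consider the task given by this ideal and by the sets $F'_{k,i}=C_{k,i}$ for $(k,i)\in E$ and $F'_{k,i}=F_{k,i}$ otherwise. Their widths tend to infinity by the choice of the $a_j$. Take a solution $A,B$ and choose $A_\xi\in\{A,B\}$. If $\xi\in S^\eta$ with $\eta<\xi$, choose it so that $A_\xi\cup A_\eta\notin\cC$, provided this is possible.

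Since the rectangles of every clique lie in $E$, the set
\[
Y=\{(k,i)\in E:A_\xi\cap C_{k,i}\neq\emptyset\}
\]
has $t$-cliques for all $t$. For each $t\geq2$ choose one, $(J_t,\langle G_j:j\in J_t\rangle)$, using distinct groups for distinct $t$. For the remaining $j$ put $G_j=[a_j,c_j)$. Then $\varphi(G_j)/d(a_j)\to\infty$. Let $C'_{k,i}=A_\xi\cap C_{k,i}$ for $(k,i)\in Y$, and $C'_{k,i}=C_{k,i}$ otherwise. For each $k$ only finitely many sets were changed, so $C'$ is wide. The strategy plays $C'$, the sets $G_j$, and the guess $(\langle a_j,b_j\rangle,\J)$ with
\[
\J=\{J\subseteq\omega:\sup\nolimits_t|J\cap J_t|<\infty\}.
\]
This move satisfies
\begin{equation}\label{eq:frozen}
C'_{k,i}\subseteq A_\xi\quad\text{whenever $k\in G_j$, $i\in G_{j'}$ and $j<j'$ lie in the same $J_t$.}
\end{equation}

\subsection*{The iteration}
We anticipate potential examples by a diamond sequence and destroy them one at a time. This is a standard scheme, used for instance in \cite{HR}.

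\begin{theorem}\label{thm:main}
It is relatively consistent with ZFC that $\fb=\aleph_1$, $\fc=\aleph_2$, and every bipartite Ramsey space with unique limits is an $\I$-space for every $F_\sigma$ ideal $\I$. In particular, this applies to all Hindman spaces and all Ramsey spaces with unique limits.
\end{theorem}

\begin{proof}
Start with a model $V$ of GCH, $\diamondsuit$, and $\diamondsuit$ on the set of ordinals below $\omega_2$ of cofinality $\omega_1$. Fix stationary sets $S_\alpha\subseteq\omega_1$, $\alpha<\omega_2$, with pairwise countable intersections. The sets on which a $\diamondsuit$-sequence predicts distinct subsets of $\omega_1$ will do.

We define a finite support iteration $\langle\bP_\alpha:\alpha\leq\omega_2\rangle$ of $\sigma$-centered posets of size at most $\aleph_1$. Write $V_\alpha$ for the extension by $\bP_\alpha$. The iteration is ccc, so it preserves cofinalities and stationary sets. CH holds in $V_\alpha$ for $\alpha<\omega_2$, and $\fc=\aleph_2$ in $V_{\omega_2}$.

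At stage $\alpha$ we are given a family $\cC_\alpha\subseteq[\omega]^\omega$ and a norm $\psi_\alpha$ in $V_\alpha$. The diamond on $\omega_2$ lets us arrange the following in $V_{\omega_2}$.
\begin{itemize}
\item[(D)] For every $\cC\subseteq[\omega]^\omega$ and every norm $\psi$, there are stationarily many $\alpha$ of cofinality $\omega_1$ with $\cC_\alpha=\cC\cap V_\alpha$ and $\psi_\alpha=\psi$.
\end{itemize}
Namely, let the diamond predict a nice name for $\psi$ and the set of pairs $(p,\dot A)$ such that $\dot A$ is a nice name and $p\Vdash\dot A\in\dot\cC$. By ccc, for all $\alpha$ of cofinality $\omega_1$ in a club, the part of this set coded below $\alpha$ is a $\bP_\alpha$-name for $\cC\cap V_\alpha$. When the prediction does not have the right form, choose $\cC_\alpha$ and $\psi_\alpha$ arbitrarily.

Stage $\beta$ will produce a sequence $\Gamma_\beta$ of guesses indexed by $S_\beta$. We maintain that $\Gamma_\beta$ is a trap in $V_\alpha$ for all $\alpha>\beta$.

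\smallskip
\emph{Successor stages.}
Work in $V_\alpha$. List the ordinals below $\alpha$ without repetition as $\beta_\nu$, in order type at most $\omega_1$, and put
\[
T_\nu=S_{\beta_\nu}\setminus\Bigl(S_\alpha\cup(\nu+1)\cup\bigcup_{\nu'<\nu}S_{\beta_{\nu'}}\Bigr).
\]
The $T_\nu$ are disjoint and each $S_{\beta_\nu}\setminus T_\nu$ is countable. By Fodor's lemma, $\bigcup_\nu\Gamma_{\beta_\nu}\restriction T_\nu$ is a trap. Apply Proposition~\ref{prop:forcing} to this trap, the ideal $\Fin(\psi_\alpha)$, and the boxes and strategy associated with $\cC_\alpha$ and $S_\alpha$. Force with the resulting poset, and let $\Gamma_\alpha$ be the sequence of guesses played by the strategy. Then all $\Gamma_\beta$ with $\beta\leq\alpha$ are traps in $V_{\alpha+1}$.

\smallskip
\emph{Limit stages.}
At stages of uncountable cofinality there are no new reals. Let $\delta=\sup_n\delta_n$ with $\beta<\delta_0<\delta_1<\cdots$, and let $\dot e$ be a $\bP_\delta$-name for a function. In $V_{\delta_n}$ choose a decreasing sequence of conditions of the quotient forcing which decides all values of $\dot e$, and let $e_n$ be the function so determined. By induction and ccc, there is a club in $V$ such that, for $\xi\in S_\beta$ in this club, it is forced that $\Gamma_\beta(\xi)=(\langle a_j,b_j\rangle,\Fin(\chi))$ catches every $e_n$.

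For such $\xi$, suppose that a condition $p$ forces $\chi(\{j:\dot e(a_j)<b_j\})\leq L$. Take $n$ with $p\in\bP_{\delta_n}$ and pass to an extension $V_{\delta_n}$ by a generic filter containing $p$. Finitely many values of $e_n$ witness $\chi(\{j:e_n(a_j)<b_j\})>L$. Some condition of the quotient forces $\dot e$ to have these values, a contradiction. So $\Gamma_\beta$ remains a trap.

\smallskip
\emph{The final model.}
Work in $V_{\omega_2}$. To each guess in $\Gamma_0$ assign a function mapping each $a_j$ to $b_j$. A function eventually dominating all of these would not be caught by any guess in $\Gamma_0$. Hence $\fb=\aleph_1$.

For infinite sets $H_0,H_1$, consider $e(a)=\max\{\min(H_0\setminus a),\min(H_1\setminus a)\}$. The trap property shows that, for each $\alpha$ and all but nonstationarily many $\xi\in S_\alpha$, the guess $\Gamma_\alpha(\xi)=(\langle a_j,b_j\rangle,\J)$ satisfies
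\begin{equation}\label{eq:meets}
\{j:[a_j,b_j)\text{ meets both }H_0\text{ and }H_1\}\notin\J.
\end{equation}

Let $X$ be a bipartite Ramsey space with unique limits, let $\I=\Fin(\psi)$, and let $\langle x_n\rangle_{n\in\omega}$ be a sequence in $X$. Let $\cC$ be the family of infinite sets $A$ such that $\langle x_n\rangle_{n\in A}$ converges, and write $\lim A$ for the limit. For $A,B\in\cC$ we have $A\cup B\in\cC$ if and only if $\lim A=\lim B$. We must find a member of $\cC$ outside $\I$.

Tasks are coded by reals. So, by (D) and a closure argument, there is $\alpha$ such that $\cC_\alpha=\cC\cap V_\alpha$, $\psi_\alpha=\psi$, and every task in $V_\alpha$ with a solution in $\cC$ has a solution in $\cC_\alpha$. Let $w$ be the selector added at stage $\alpha$, and let $N\notin\I$ be its domain.

We first show that Case 2 did not occur at stage $\alpha$. Suppose it did. For $k<i$ in $N$, let $W(k,i)\in F_{k,i}$ be the $k$-th coordinate of $w(i)$. The function $W$ is one-to-one, since the sets $F_{k,i}$ are disjoint. Apply the bipartite Ramsey property to the points $x_{W(k,i)}$ to get infinite sets $H_0,H_1\subseteq N$ and a point $x$.

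Let $\xi\in S_\alpha$ satisfy \eqref{eq:meets}, and use the notation of the move made at $\xi$. By the definition of $\J$, for infinitely many $t$ there are $j<j'$ in $J_t$ and points
\[
k_t\in H_0\cap[a_j,b_j),\qquad i_t\in H_1\cap[a_{j'},b_{j'}).
\]
For large $t$, Proposition~\ref{prop:forcing}(1) gives $k_t\in G_j$, $i_t\in G_{j'}$ and $W(k_t,i_t)\in C'_{k_t,i_t}$. So $W(k_t,i_t)\in A_\xi$ by \eqref{eq:frozen}. The points $x_{W(k_t,i_t)}$ therefore converge to $\lim A_\xi$. They also converge to $x$, because $k_t\to\infty$. Thus $\lim A_\xi=x$ for all but nonstationarily many $\xi\in S_\alpha$.

Take $\eta\in S_\alpha$ with $\lim A_\eta=x$. Since the piece $S^\eta$ of $S_\alpha$ is stationary, it contains some $\xi>\eta$ with $\lim A_\xi=x$. At $\xi$ the strategy chose between two sets with different limits. So it was able to arrange $A_\xi\cup A_\eta\notin\cC$, and it did. This contradicts $\lim A_\xi=\lim A_\eta$.

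Hence Case 1 occurred. We claim that $N\in\cC$. Otherwise, by sequential compactness, there are $A,B\subseteq N$ in $\cC$ with different limits: take any $A\subseteq N$ in $\cC$, and then take a convergent subsequence which avoids an open neighborhood of $\lim A$. Choose $\xi\in S_\alpha$ satisfying \eqref{eq:meets} for $H_0=A$ and $H_1=B$, and let $(\langle G_j\rangle,\J)$ be the task used at $\xi$. Since $N$ is almost contained in $\bigcup_jG_j$, the set of $j$ such that $G_j$ meets both $A$ and $B$ is not in $\J$. So $A,B$ is a solution of this task. By the choice of $\alpha$, the task has a solution in $\cC_\alpha$, contrary to the definition of the strategy.

Therefore $N\in\cC\setminus\I$, and $X$ is an $\I$-space.
\end{proof}

\begin{corollary}
It is relatively consistent with ZFC that every Hausdorff Hindman space and every Hausdorff Ramsey space is both a van der Waerden space and an $\I_{1/n}$-space.
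\end{corollary}

\begin{corollary}
Let $\I\not\leq_K\cH$ be an $F_\sigma$ ideal, for instance $\I=\I_{1/n}$. Each of the following statements is true if $\fp=\fb=\fs$ and false in the model of Theorem~\ref{thm:main}.
\begin{enumerate}
\item There is a Hindman space with unique limits which is not an $\I$-space.
\item There is a compact Hausdorff Hindman space which is not an $\I$-space.
\end{enumerate}
In particular, $(\star)$ is independent of ZFC, and it does not follow from $\fp=\fb$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:unique} and~\ref{thm:main}, and note that $\fb=\aleph_1$ implies $\fp=\fb$.
\end{proof}

By Theorem~\ref{thm:unique}, the model of Theorem~\ref{thm:main} satisfies $\fb<\fs$. We do not know whether $\fs\leq\fb$ already implies $(\star)$.


\end{document}
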